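\documentclass[11pt]{article}

\usepackage{amssymb,latexsym}
\usepackage{amsmath}
\usepackage{theorem}

\title{One correction term makes a classical state positive\\
  for a Hermitian star product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\textdef}[1]{\textbf{#1}}
\newcommand{\im}{{\mathrm i}}
\newcommand{\eu}{{\mathrm e}}
\newcommand{\cc}[1]{\overline{{#1}}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theorembodyfont{\rm}
\newtheorem{remark}[lemma]{Remark}

\newenvironment{proof}{{\sc Proof:}}{{\hspace*{\fill} $\square$\\}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
    We give a short, elementary proof of the theorem of Bursztyn and
    Waldmann that Hermitian star products on Poisson manifolds are
    completely positive deformations. The proof also shows that a
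    single correction term, of first order in the deformation
    parameter, always suffices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Is every classical state the classical limit of a quantum state? In
the setting of deformation quantization \cite{bayen}, Bursztyn and
Waldmann proved that it is, first for symplectic manifolds
\cite{bw2000} and then for all Poisson manifolds and for matrix-valued
functions \cite{bw2005}. This note gives a simpler proof of the
general result.

To describe the problem, let $\star$ be a Hermitian star product on a
Poisson manifold $M$. Call a nonzero series in $\mathbb{R}[[\lambda]]$
positive when its lowest nonzero coefficient is positive. One is given
a linear functional $\omega_0$ on $C^\infty(M)$ with
$\omega_0(\cc{f}f)\geq 0$ for all $f$, and looks for
$\omega=\omega_0+\lambda\omega_1+\cdots$ with
$\omega(\cc{f}\star f)\geq 0$ for all $f\in C^\infty(M)[[\lambda]]$.
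Corrections are needed in general: evaluation at a point of
$\mathbb{R}^2$ is not positive for the Weyl-Moyal product
\cite[Sec.~2]{bordemann.waldmann}.

The proof in \cite{bw2005}, which is the only one we know of, controls
every order in $\lambda$. It embeds the star product locally into a
formal Weyl algebra, by a recursion whose obstructions are removed
with a Koszul computation of Hochschild cohomology. It then passes
from the Weyl to the Wick product and glues the resulting local
functionals.

Our observation is that the higher orders can be ignored as soon as
the first order is \emph{strictly} positive. We take
\begin{equation}
    \label{eq:intro}
    \omega(f)=\omega_0(f)+\lambda\Big(\omega_0(Df)+\int_U f\,d\nu\Big),
\end{equation}
where $D$ is a differential operator built from the first-order term
of $\star$, $U$ is a relatively compact open neighborhood of the
support of $\omega_0$, and $\nu$ is a Riemannian volume measure. When
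the zeroth order of $\omega(\cc{f}\star f)$ vanishes, the term with
$D$ makes the first order nonnegative, and the integral makes it
strictly positive. No recursion and no auxiliary star product are
needed.

Both terms in \eqref{eq:intro} have precedents. The operator $D$ plays
the part of the Laplacian in the equivalence between the Weyl and Wick
products used in \cite{bw2000,bw2005}. Bordemann and Waldmann noticed
that integration against a nonnegative density is positive for any
star product \cite[Lem.~2]{bordemann.waldmann}; see also
\cite[Prop.~5.3]{bw2000}. The closing remarks of \cite{bw2000} point
out that a faithful functional stays positive under arbitrary real
corrections. What appears to be new is the use of such an integral in
order $\lambda$ to deform an arbitrary $\omega_0$.

The theorem is used in the theory of strong Morita equivalence of star
products \cite[Sec.~8.3]{bw.morita}, and it has a $C^*$-algebraic
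counterpart for Rieffel deformations \cite{kaschek}.

Section~\ref{sec:def} fixes the notation and states the theorem,
Section~\ref{sec:D} constructs $D$, and Section~\ref{sec:proof} checks
positivity. The argument does not depend on any of the cited results.

\section{Definitions and the main theorem}
\label{sec:def}

Throughout, $(M,\{\cdot,\cdot\})$ is a second countable Poisson
manifold and $C^\infty(M)$ consists of complex-valued functions. A
\textdef{star product} is an associative
$\mathbb{C}[[\lambda]]$-bilinear product
\[
f\star g=fg+\lambda C_1(f,g)+\lambda^2C_2(f,g)+\cdots
\]
on $C^\infty(M)[[\lambda]]$, with bidifferential operators $C_r$ and
$C_1(f,g)-C_1(g,f)=\im\{f,g\}$. It is \textdef{Hermitian} if
$\cc{f\star g}=\cc{g}\star\cc{f}$, where $\cc{\lambda}=\lambda$.

For $N\geq1$ let $\mathcal{A}=M_N(C^\infty(M))$, with $F^*$ the
conjugate transpose of $F$. We identify functions with scalar
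matrices. Differential operators act on matrices entrywise, and
bidifferential operators act by the rule of matrix multiplication,
$C_r(F,G)_{ab}=\sum_c C_r(F_{ac},G_{cb})$. A Hermitian star product
thus extends to $\mathcal{A}[[\lambda]]$ and satisfies
$(F\star G)^*=G^*\star F^*$.

A linear functional $\Omega_0:\mathcal{A}\to\mathbb{C}$ is
\textdef{positive} if $\Omega_0(F^*F)\geq0$ for all $F$. The
sesquilinear form $\Omega_0(F^*G)$ is then Hermitian and obeys the
Cauchy-Schwarz inequality. Hence $\Omega_0(F^*)=\cc{\Omega_0(F)}$, and
\begin{equation}
    \label{eq:CS}
    \Omega_0(F^*F)=0
    \quad\Longrightarrow\quad
    \Omega_0(F^*G)=\Omega_0(G^*F)=0
    \quad\textrm{for all } G\in\mathcal{A}.
\end{equation}
Likewise, a $\mathbb{C}[[\lambda]]$-linear functional
$\Omega:\mathcal{A}[[\lambda]]\to\mathbb{C}[[\lambda]]$ is positive
with respect to $\star$ if $\Omega(F^*\star F)$ is a nonnegative
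element of $\mathbb{R}[[\lambda]]$ for all
$F\in\mathcal{A}[[\lambda]]$. Following \cite{bw2005}, we call $\star$
a \textdef{completely positive deformation} if, for every $N$, every
positive $\Omega_0$ on $\mathcal{A}$ is the zeroth order of a
functional $\Omega=\sum_{r\geq0}\lambda^r\Omega_r$ which is positive
with respect to $\star$.

The first assertion below is \cite[Thm.~2.1]{bw2005}; the second
sharpens it.

\begin{theorem}
    \label{theorem:main}
    Let $\star$ be a Hermitian star product on a Poisson manifold $M$.
    Then $\star$ is a completely positive deformation. In fact, for
    every $N$ and every positive linear functional $\Omega_0$ on
    $M_N(C^\infty(M))$, there is a linear functional $\Omega_1$ such
    that $\Omega_0+\lambda\Omega_1$ is positive with respect to
    $\star$.
\end{theorem}

\section{Constructing the operator $D$}
\label{sec:D}

We show that $C_1$ is a sum of squares up to a Hochschild coboundary.
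Call an operator \emph{real} if it commutes with complex conjugation,
that is, if its coefficients in a chart are real. Recall that a
bidifferential operator $S$ is a \emph{cocycle} if
\begin{equation}
    \label{eq:cocycle}
    fS(g,h)-S(fg,h)+S(f,gh)-S(f,g)h=0 .
\end{equation}
The following lemma is classical \cite{vey,cahen,gutt.rawnsley}. We
include a proof by the usual passage to symbols.

\begin{lemma}
    \label{lemma:symmetric}
    Let $S$ be a real symmetric cocycle of finite order on an open
    subset of $\mathbb{R}^n$. Then there is a real differential
    operator $D$ with $S(f,g)=D(fg)-D(f)g-fD(g)$.
\end{lemma}
\begin{proof}
    The operator $S$ is determined by its symbol
    $s(\xi,\eta)=\eu^{-(\xi+\eta)\cdot x}S(\eu^{\xi\cdot x},\eu^{\eta\cdot x})$,
    a polynomial in $\xi,\eta\in\mathbb{R}^n$ whose coefficients are
    real smooth functions of $x$. It suffices to find a polynomial
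    $t(\xi)$ with coefficients of the same kind such that
    \[
    s(\xi,\eta)=t(\xi+\eta)-t(\xi)-t(\eta),
    \]
    and to let $D$ be the operator with symbol $t$. The hypotheses say
    that $s(\xi,\eta)=s(\eta,\xi)$ and
    \begin{equation}
        \label{eq:symbol}
        s(\eta,\zeta)-s(\xi+\eta,\zeta)+s(\xi,\eta+\zeta)-s(\xi,\eta)=0 .
    \end{equation}
    Both conditions pass to homogeneous components, so we may assume
    that $s$ is homogeneous of degree $m$ in $(\xi,\eta)$. If $m=0$,
    take $t=-s$. If $m>0$, put
    $v(\xi)=\nabla_\eta s(\xi,\eta)|_{\eta=0}$. Differentiating
    \eqref{eq:symbol} at $\zeta=0$, and then using the symmetry, we
    get
    \[
    \nabla_\eta s(\xi,\eta)=v(\xi+\eta)-v(\eta),
    \qquad
    \nabla_\xi s(\xi,\eta)=v(\xi+\eta)-v(\xi).
    \]
    Euler's identity $ms=\xi\cdot\nabla_\xi s+\eta\cdot\nabla_\eta s$
    now shows that $t(\xi)=\frac1m\,\xi\cdot v(\xi)$ works.
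\end{proof}

\begin{proposition}
    \label{proposition:D}
    For a Hermitian star product on $M$ there are a real differential
    operator $D$ and complex vector fields $Z_j$, with locally finite
    supports, such that
    \begin{equation}
        \label{eq:D}
        C_1(f,g)+D(fg)=D(f)g+fD(g)+\sum\nolimits_j\cc{Z_j}(f)\,Z_j(g).
    \end{equation}
\end{proposition}
\begin{proof}
    Work first in a chart on which $C_1$ has finite order, and write
    $\{f,g\}=\sum_{k<l}\pi^{kl}(\partial_kf\,\partial_lg-\partial_lf\,\partial_kg)$
    with $\pi^{kl}$ real. Set
    \[
    Z_{kl}=\tfrac{1}{\sqrt2}\big(\partial_k+\im\pi^{kl}\partial_l\big),
    \qquad
    B(f,g)=\sum\nolimits_{k<l}\cc{Z_{kl}}(f)\,Z_{kl}(g).
    \]
    Then $B(f,g)-B(g,f)=\im\{f,g\}$, so $S=B-C_1$ is symmetric. It is
    a cocycle, because \eqref{eq:cocycle} holds for $B$ by the Leibniz
    rule and for $C_1$ by associativity in order $\lambda$. It is
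    real, because the identity $\cc{S(f,g)}=S(\cc{g},\cc{f})$ holds
    for both $B$ and $C_1$, and $S$ is symmetric.
    Lemma~\ref{lemma:symmetric} gives \eqref{eq:D} in the chart.

    Now take a locally finite cover by such charts, with local
    solutions $D^\alpha$, $Z^\alpha_{kl}$, and real functions
    $\chi_\alpha$ supported in them with $\sum_\alpha\chi_\alpha^2=1$.
    Multiply the local identities by $\chi_\alpha^2$ and add. The
    result is \eqref{eq:D}, with $D=\sum_\alpha\chi_\alpha^2D^\alpha$
    and with the fields $\chi_\alpha Z^\alpha_{kl}$ as the $Z_j$.
\end{proof}

Applied to matrix entries, \eqref{eq:D} yields, for every
$F\in\mathcal{A}$,
\begin{equation}
    \label{eq:Dmatrix}
    C_1(F^*,F)+D(F^*F)=(DF)^*F+F^*(DF)+\sum\nolimits_j(Z_jF)^*(Z_jF).
\end{equation}

\section{Proof of the main theorem}
\label{sec:proof}

For noncompact $M$ we need the known fact that positive functionals
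have compact support, cf.\ \cite[App.~B]{bw2001}.

\begin{lemma}
    \label{lemma:support}
    For every positive $\Omega_0$ on $\mathcal{A}$ there is a compact
    set $K\subseteq M$ such that $\Omega_0(F)=0$ whenever $F|_K=0$.
\end{lemma}
\begin{proof}
    Exhaust $M$ by compact sets $K_j$, each in the interior of the
    next. Choose real smooth functions $u_j$ equal to $0$ on $K_j$ and
    to $1$ outside $K_{j+1}$. Suppose that $a_j=\Omega_0(u_j^2)>0$ for
    all $j$. The sum $h=1+\sum_{j\geq1}u_j^2/a_j$ is locally finite.
    For each $m$, the function $h-\sum_{j\leq m}u_j^2/a_j\geq1$ is the
    square of a real smooth function, so $\Omega_0(h)\geq m$ for all
    $m$, which is absurd. Hence $\Omega_0(u_j^2)=0$ for some $j$. If
    $F$ vanishes on $K=K_{j+1}$, then $F=u_jF$, and $\Omega_0(F)=0$ by
    \eqref{eq:CS}.
\end{proof}

Theorem~\ref{theorem:main} now follows by looking at two coefficients.

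\medskip
\begin{proof}
    Given $\Omega_0$, choose $K$ as in Lemma~\ref{lemma:support}, a
    relatively compact open set $U\supseteq K$, and the volume measure
    $\nu$ of a Riemannian metric on $M$. With $D$ as in
    Proposition~\ref{proposition:D}, define
    \begin{equation}
        \label{eq:Omega}
        \Omega=\Omega_0+\lambda\Omega_1,
        \qquad
        \Omega_1(H)=\Omega_0(DH)+\int_U\tr H\,d\nu ,
    \end{equation}
    and extend $\Omega$ to $\mathcal{A}[[\lambda]]$ by
    $\mathbb{C}[[\lambda]]$-linearity.

    Let $F=\sum_r\lambda^rF_r\in\mathcal{A}[[\lambda]]$. Since
    $\Omega(H^*)=\cc{\Omega(H)}$ and $(F^*\star F)^*=F^*\star F$, the
    series $\Omega(F^*\star F)$ is real. It depends only on $F|_U$,
    because $U$ is open, $K\subseteq U$, and $D$ and the $C_r$ are
    local. In particular it vanishes if $F|_U=0$. Otherwise, let $k$
    be the least index with $F_k|_U\neq0$. Replacing $F$ by
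    $\sum_{r\geq k}\lambda^{r-k}F_r$ divides $\Omega(F^*\star F)$ by
    $\lambda^{2k}$, so we may assume that $F_0|_U\neq0$.

    Write $\Omega(F^*\star F)=c_0+\lambda c_1+\cdots$. Then
    $c_0=\Omega_0(F_0^*F_0)\geq0$, and there is nothing more to prove
    if $c_0>0$. Suppose that $c_0=0$. By \eqref{eq:Dmatrix}, with
    $G=F_1+DF_0$,
    \begin{align*}
        c_1
        &=\Omega_0\big(F_1^*F_0+F_0^*F_1+C_1(F_0^*,F_0)+D(F_0^*F_0)\big)
        +\int_U\tr(F_0^*F_0)\,d\nu\\
        &=\Omega_0(G^*F_0+F_0^*G)
        +\sum\nolimits_j\Omega_0\big((Z_jF_0)^*(Z_jF_0)\big)
        +\int_U\tr(F_0^*F_0)\,d\nu .
    \end{align*}
    We could take the sum out of $\Omega_0$ because all but finitely
    many $Z_j$ vanish on $K$. In the last line, the first term is zero
    by \eqref{eq:CS}, the second is nonnegative, and the third is
    strictly positive since $F_0|_U\neq0$. Thus $c_1>0$, and
    $\Omega(F^*\star F)>0$ whatever the higher coefficients are.
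\end{proof}

\begin{remark}
    Associativity was used only in order $\lambda$, and the Jacobi
    identity was not used. The same $\Omega$ works for all Hermitian
    star products with a given $C_1$. If $M$ is compact, the choice
    $U=M$ makes $\Omega$ faithful: $\Omega(F^*\star F)>0$ for all
    $F\neq0$.
\end{remark}

\begin{remark}
    The construction in \cite{bw2005} has a feature which is not part
    of the statement of the theorem, and which \eqref{eq:Omega} does
    not share. Its corrections, in general infinitely many, are
    compositions of $\Omega_0$ with differential operators (see also
    \cite[Thm.~3.5]{becher}), so they do not enlarge the support. Our
    $\Omega_1$ has support $\cc{U}$, where $U$ can be an arbitrarily
    small neighborhood of the support of $\Omega_0$.

    Some enlargement is unavoidable when there are only finitely many
    continuous corrections. For the Weyl-Moyal product on
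    $\mathbb{R}^2$, with $\{q,p\}=1$, suppose that
    $\omega=\sum_{r\leq R}\lambda^r\omega_r$ is positive and that each
    $\omega_r$ is a distribution supported at $0$. Then
    $\omega(q^m)=0$ for large $m$. Since $q^m\star q^m=q^{2m}$,
    repeated use of the Cauchy-Schwarz inequality over
    $\mathbb{C}[[\lambda]]$ gives $\omega(q\star q)=0$, and then
    $\im\lambda\,\omega(1)=\omega(q\star p-p\star q)=0$. So $\omega$
    cannot deform evaluation at $0$. By contrast, \eqref{eq:Omega}
    shows that
    \[
    f\longmapsto f(0)+\lambda\Big(\tfrac14(\partial_q^2f+\partial_p^2f)(0)
    +\int_U f\,dq\,dp\Big)
    \]
    is positive for every bounded open neighborhood $U$ of $0$.
\end{remark}

\end{document}
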